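\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Reals{\mathbb R}
\def\R{\mathcal R}
\def\W{\mathcal W}
\def\Cube{\mathcal C}
\def\avec{\boldsymbol a}
\def\tauvec{\boldsymbol\tau}
\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}
\def\dist#1{\lVert#1\rVert_{\mathbb T}}
\def\expect{\operatorname{\mathbb E}}

\title{Asymptotically optimal partitions of an interval\\ with equal power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b\ge2$ be fixed, and let $B(N,k)$ be the number of ways to split
$\{0,1,\ldots,N-1\}$ into $b$ labelled classes that have equal sums of
$t$-th powers for all $0\le t<k$. For $b=2$, this is the number of
polynomials with $N$ coefficients $\pm1$ that vanish to order at least $k$
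at~$1$. Prouhet (1851) gave a solution with $N=b^k$. Later constructions
also have length exponential in $k$, while the lower bound of Boyd (1997)
is subexponential. We adapt the saddle-point method of Canfield, Greenhill
and McKay to find the largest possible $k$ asymptotically for every~$N$.
It follows that the least possible $N$ is
$\exp\bigl((1+o(1))\sqrt{(k\log k)/2}\,\bigr)$, which gives an asymptotic
solution of a problem of Byrnes. We also obtain an asymptotic formula for
$B(N,k)$ when $k$ is a little less than $\frac12\log_2N$ or smaller.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $b\ge2$ be a fixed integer. A \emph{partition of length $N$} is a
sequence $(S_0,\ldots,S_{b-1})$ of disjoint sets whose union is
$\{0,1,\ldots,N-1\}$. It has \emph{order $k$} if, for each $0\le t<k$, the
sum $\sum_{j\in S_c}j^t$ is the same for all $c$ (with $0^0=1$). Let
$B(N,k)$ be the number of partitions of length $N$ and order~$k$.
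Equivalently, $B(N,k)$ counts the $b\times N$ matrices over $\{0,1\}$
whose columns have sum $1$ and whose rows agree in their first $k$
moments. When $b=2$, it counts the \emph{Littlewood polynomials}
$\sum_{j=0}^{N-1}\pm x^j$ that are divisible by $(x-1)^k$. Write $\mu(N)$
for the largest $k$ with $B(N,k)>0$, and $N^*(k)$ for the smallest $N\ge1$
with $B(N,k)>0$. Order~$1$ already requires $b\mid N$, so we assume this
throughout.

The problem goes back to Prouhet~\cite{Prouhet}, who showed in 1851 that
$N^*(k)\le b^k$. Most later work concerns $b=2$, where his solution is the
Thue--Morse polynomial $\prod_{t<k}(1-x^{2^t})$. Byrnes~\cite{Byrnes},
motivated by antenna design, asked for the value of $N^*(k)$. The same
question arises in coding theory as the least length of a spectral-null
code of order~$k$; see Roth, Siegel and Vardy~\cite{RSV}.
Boyd~\cite{Boyd} showed that $N^*(6)=48$, so Prouhet's solution is not
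always the shortest. Further values were found by Berend and
Golan~\cite{BG} and by Buhler, Golan, Pratt and Wagon~\cite{BGPW}, who
reached $N^*(9)=192$. Products of such examples lower the base of the
exponential, but to our knowledge no bound $N^*(k)=e^{o(k)}$ has been
proved. In the other direction, an argument of Boyd~\cite{Boyd} gives
$\mu(N)=O(\log^2N/\log\log N)$, which leaves the question of whether
$\mu(N)=O(\log N)$. For fixed $k$, the asymptotic value of $B(N,k)$ was
found by Freiman and Litsyn~\cite{FL}.

Accounts of this and related problems can be found in~\cite{Borwein},
\cite{BEK} and~\cite{BGPW}.

In this paper we show that Boyd's obstructions are asymptotically the only
ones, for every $N$ and every fixed $b$. We follow the method that
Canfield, Greenhill and McKay~\cite{CGM} used for 0-1 matrices with
unequal line sums. The count is written as an integral in many dimensions,
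and the matrix entries are given unequal weights that remove the linear
term from the logarithm of the integrand. The use of such an integral to
prove existence is due to Kuperberg, Lovett and Peled~\cite{KLP}, whose
general theorem needs a symmetry that our problem lacks.

Let $v_p$ denote the $p$-adic valuation. For each prime $p$ define
\[
 \kappa_p=\begin{cases}
   \,p^{\,v_p(N/b)+1}-1 & \text{if } p\mid b,\\[0.5ex]
   \,(p-1)\,p^{\,v_p(N)}\,\dfrac{\log N}{\log p} & \text{if } p\nmid b,
 \end{cases}
 \qquad\text{and let}\qquad \kappa=\kappa(N)=\min_p\kappa_p .
\]
Our result is as follows.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Fix
$b\ge2$, let $N$ be a sufficiently large multiple of $b$, put
$\eta=C\log\log N/\log N$, and let $k$ be a positive integer.
\begin{itemize}
\item[(a)] If $k>\kappa$, then $B(N,k)=0$.
\item[(b)] If $(1+\eta)k<\kappa$, or if $k\le\min\{\kappa,\log N\}$, then
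$B(N,k)\ge b^N e^{-O(N/\log N)}>0$.
\item[(c)] If $k\le\kappa$ and $4^k\le N/\log^{20}N$, then
\[
 B(N,k)=\bigl(1+O(N^{-1/2}\log^8N)\bigr)\,b^{N+bk/2}
 \prod_{t=0}^{k-1}
 \Biggl(\frac{\binom{2t}{t}}{2\pi\binom{N+t}{2t+1}}\Biggr)^{\!(b-1)/2}.
\]
\end{itemize}
In particular,
\[
 \mu(N)=\kappa(N)\Bigl(1+O\Bigl(\frac{\log\log N}{\log N}\Bigr)\Bigr),
\]
and $\mu(N)=\kappa(N)$ whenever $\kappa(N)\le\log N$.
\end{thm}

\begin{proof}
The remaining sections supply the ingredients, which we assemble here.
Write $L=\log N$. Part~(a) is Lemma~\ref{necessary}. In
Section~\ref{s:integral} we impose a congruence modulo a multiple $g$ of
$(x-1)^k$, and express a weighted count of its solutions as an
integral~$I$. Suppose that $g$ is admissible with parameters $D,H$, as
defined there, and that the weights satisfy the saddle-point
equations~\eqref{saddle}. Theorems~\ref{inside} and~\ref{outside} then give
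\[
 I=I_0\bigl(1+O(D^4L^4N^{-1/2})\bigr)=I_0\bigl(1+o(1)\bigr),
 \qquad I_0\ge e^{-O(D^2L)}.
\]
Under the hypothesis of~(b), Theorem~\ref{weights} provides such a $g$,
with $D=L^{O(1)}$, and such weights, all equal to $1/b+O(1/L)$. So (b)
follows from~\eqref{BvsI}.

Under the hypothesis of~(c) we have $k\le L$, and $g=(x-1)^k$ is
admissible with $D=k$ and $H=2^k$. By Lemma~\ref{congruence}, the constant
weights $1/b$ satisfy~\eqref{saddle} for a suitable $T$.
Now~\eqref{BvsI} is an equality, and $I_0$ is given by~\eqref{I0value}.

Finally, $\kappa_p>L$ if $p\nmid b$. Hence if $\kappa\le L$ then $\kappa$
is an integer, and (a) and (b) give $\mu(N)=\kappa$. If $\kappa>L$, they
give $\kappa/(1+\eta)-1\le\mu(N)\le\kappa$.
\end{proof}

\begin{cor}\label{cor}
For every fixed $b\ge2$, as $X\to\infty$ and $k\to\infty$,
\[
 \max_{N\le X}\mu(N)\sim\frac{\log^2X}{\log\log X}
 \qquad\text{and}\qquad
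 \log N^*(k)\sim\sqrt{\tfrac12k\log k}\,.
\]
\end{cor}

\begin{proof}
By the prime number theorem, some prime $p\le(1+o(1))\log N$ does not
divide~$N$. Since $(p-1)/\log p$ increases with $p$,
\begin{equation}\label{kappamax}
 \kappa(N)\le(1+o(1))\frac{\log^2N}{\log\log N}.
\end{equation}
For the reverse inequality, let $y\to\infty$ and take
\[
 N=b\prod_{p\le y}p\prod_{p\le y^{2/3}}p^{\lceil3\log y/\log p\rceil}.
\]
Then $\log N\sim y$. We have $\kappa_p\ge y^3$ for $p\le y^{2/3}$,
$\kappa_p\ge y^2$ for $y^{2/3}<p\le y$, and
$\kappa_p\ge(y-1)\log N/\log y$ for $p>y$. So
$\mu(N)\ge(1-o(1))y^2/\log y$ by Theorem~\ref{main}. Taking
$y=(1-\varepsilon)\log X$ with $\varepsilon>0$ arbitrarily small proves the
first statement, and the second follows by inverting it.
\end{proof}

The two kinds of $\kappa_p$ have different meanings. For $p\mid b$, the
bound $k\le\kappa_p$ says that the power sums can be shared equally as
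integers. For $p\nmid b$, it is a condition of size: the classes cannot be
evenly spread over the residues modulo $p^{v_p(N)+1}$, and a high order
forces the imbalance to be large. For example, when $b=2$,
\[
 \mu(2^v)\sim\frac{\log4}{\log3}\,v=(1.2618\ldots)\,v .
\]
Thus the Thue--Morse polynomial, of order $v$, is asymptotically not
optimal even for its own length. Our proof does not exhibit explicit
partitions, and in general it does not give the exact value of $\mu(N)$
when $\kappa>\log N$.

\medskip
Throughout, $L=\log N$ and $N$ is sufficiently large. Implicit constants
may depend on~$b$. We write $\Phi_d$ for the $d$-th cyclotomic polynomial,
$\varphi$ for Euler's function and $\Lambda$ for von Mangoldt's function.
For a polynomial $f$, $\norm f_1$ and $\norm f_\infty$ are norms of the
vector of coefficients. The distance from a real number $t$ to the nearest
integer is $\dist t$. The shift operator on sequences is $E$, so that
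$f(E)\theta(j)=\sum_s f_s\,\theta(j+s)$ when $f=\sum_sf_sx^s$.

\section{Writing the count as an integral}\label{s:integral}

In this section we restate the problem in terms of polynomials, derive the
necessary conditions, and set up the integral.

Given a partition, put $F_c(x)=\sum_{j\in S_c}x^j$, and let
$U(x)=1+x+\cdots+x^{N-1}$. The $t$-th Taylor coefficient of $F_c$ at $1$
is $\sum_{j\in S_c}\binom jt$. So the partition has order $k$ if and only
if all the $F_c$ are congruent modulo $(x-1)^k$. As their sum is $U$, this
is equivalent to
\begin{equation}\label{order}
 bF_c\equiv U\pmod{(x-1)^k}\qquad(1\le c<b).
\end{equation}
The proof of the next lemma extends the arguments given for $b=2$
in~\cite{Boyd} and~\cite{RSV}.

\begin{lemma}\label{necessary}
If $B(N,k)>0$, then $k\le\kappa_p$ for every prime $p$.
\end{lemma}

\begin{proof}
Suppose that $p\mid b$. The Taylor coefficients of $U$ at $1$ are
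$\binom N1,\binom N2,\ldots$, so \eqref{order} implies $b\mid\binom Nt$
for $1\le t\le k$. Take $t=\kappa_p+1$, which is a power of $p$
dividing~$N$. In $\binom Nt=\frac Nt\prod_{s=1}^{t-1}\frac{N-s}s$, each
factor of the product has valuation~$0$. Hence $v_p\binom Nt=v_p(b)-1$,
and so $k<t$.

Suppose that $p\nmid b$, and let $\zeta$ be a root of unity of order
$q=p^{v_p(N)+1}$. Then $\zeta^N$ has order $p$, so the norm of
$U(\zeta)=(1-\zeta^N)/(1-\zeta)$ from $\Q(\zeta)$ to $\Q$ is a power
of~$p$. Therefore $U(\zeta)\ne bF_0(\zeta)$, and some $f=F_c-F_0$ has
$f(\zeta)\ne0$. Since $(x-1)^k\mid f$, the norm of $f(\zeta)$ is a
non-zero multiple of $p^k$. Each conjugate of $f(\zeta)$ has absolute
value at most $N$. Thus $p^k\le N^{\varphi(q)}$, which says that
$k\le\kappa_p$.
\end{proof}

Fourier inversion applied directly to~\eqref{order} leads to an integral
over real polynomials in $j$ of degree less than $k$. When $4^k$ is much
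larger than $N$, the integrand has large values far from the origin. For
instance, the polynomial $2^{-k}\sum_{t<k}(-2)^t\binom jt$ is congruent to
$2^{-k}(-1)^j$ modulo~$1$, so it is very close to an integer for every
$j\ge0$. We will remove such points by prescribing more
than~\eqref{order} requires.

Let $g$ be a product of cyclotomic polynomials that is divisible by
$(x-1)^k$, and let $n=\deg g$. Call $g$ \emph{admissible}, with parameters
$D$ and $H$, if it is the monic greatest common divisor in $\Q[x]$ of a
finite set $\W$ of non-zero integer polynomials such that
\begin{equation}\label{admissible}
 \deg w\le D\ \text{ and }\ \norm w_1\le H\quad(w\in\W),
 \qquad H^2(DL)^{10}\le N.
\end{equation}
Note that $n\le D$.

Let $T\in\Z[x]$ satisfy $bT\equiv U\pmod{(x-1)^k}$. By \emph{weights} we
mean real numbers $\lambda_{cj}\ge1/(2b)$, for $0\le c<b$ and $0\le j<N$,
such that $\sum_c\lambda_{cj}=1$ for each $j$. Form a random partition by
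placing each $j$ independently in $S_c$ with probability $\lambda_{cj}$.
Let $I$ be the probability that $F_c\equiv T\pmod g$ for all $1\le c<b$.
This event implies~\eqref{order}, so
\begin{equation}\label{BvsI}
 B(N,k)\ge\bigl(\max_{c,j}\lambda_{cj}\bigr)^{-N}I.
\end{equation}
Equality holds if $g=(x-1)^k$ and all the weights are $1/b$.

Let $\avec_j\in\Z^n$ and $\tauvec\in\Z^n$ be the coefficient vectors of
the remainders of $x^j$ and $T$ modulo~$g$. Since $g(0)=\pm1$, the vector
$\avec_j$ is defined for all $j\in\Z$. For $\theta\in\Reals^n$, write
$\theta(j)=\avec_j\cdot\theta$. This identifies $\Reals^n$ with the space
of real solutions of the recurrence $g(E)\theta=0$, and $\Z^n$ with the
integer solutions. The coordinates of $\theta$ are
$\theta(0),\ldots,\theta(n-1)$.

The number $I$ is the coefficient of $\prod_{c\ge1}z_c^{\tauvec}$ in
$\prod_j\bigl(\lambda_{0j}+\sum_{c\ge1}\lambda_{cj}z_c^{\avec_j}\bigr)$,
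where each $z_c$ is a vector of $n$ variables. Put
$\Theta=(\theta_1,\ldots,\theta_{b-1})$, $\theta_0=0$ and
$\Cube=(-\frac12,\frac12)^{(b-1)n}$. Integrating over unit circles, we find
\[
 I=\int_\Cube G(\Theta)\,d\Theta,\qquad
 G(\Theta)=\exp\Bigl(-2\pi i\sum_{c=1}^{b-1}\tauvec\cdot\theta_c\Bigr)
 \prod_{j=0}^{N-1}\sum_{c=0}^{b-1}\lambda_{cj}\,e^{2\pi i\theta_c(j)}.
\]
The linear term of $\log G$ at the origin vanishes exactly when
$\sum_j\lambda_{cj}\avec_j=\tauvec$ for $c\ge1$. In other words, the
saddle-point equations are
\begin{equation}\label{saddle}
 \sum_{j=0}^{N-1}\lambda_{cj}x^j\equiv T\pmod g
 \quad\text{in }\Reals[x]\qquad(1\le c<b).
\end{equation}
In~\cite{CGM} the weights are determined by the radii of the contours. For
the lower bound~\eqref{BvsI}, any solution of~\eqref{saddle} will serve.

\section{Finding the saddle point}\label{s:saddle}

This section is devoted to the following theorem. We assume the hypothesis
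of Theorem~\ref{main}(b) throughout it. In particular $k\le2L^2/\log L$,
by~\eqref{kappamax}. The constants implicit in this section do not depend
on $C$, and we may suppose that $C\ge4$ and $\eta\le\frac1{10}$.

\begin{thm}\label{weights}
If $C$ is large enough, there are an admissible $g$ with $D=L^{O(1)}$, a
polynomial $T\in\Z[x]$ with $bT\equiv U\pmod{(x-1)^k}$, and weights
$\lambda_{cj}=1/b+O(1/L)$ that satisfy~\eqref{saddle}.
\end{thm}

\subsection{Choosing the modulus}

A polynomial with small coefficients and a zero of high order at $1$ is
forced to vanish at other roots of unity~\cite{BV,Boyd}. We therefore
include those zeros from the start. Define
\[
 h=\prod_{d\ge1}\Phi_d^{\,r_d},\qquad r_1=k,\qquad
 r_d=\Bigl\lfloor\frac{(1+\eta)\,k\,\Lambda(d)}{\varphi(d)\,L}\Bigr\rfloor
 \quad(d\ge2).
\]
If $d\ge2$ and $r_d>0$, then $d$ is a prime power and
$d/2\le\varphi(d)\le4L\log d/\log L$. Hence, for such~$d$,
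\begin{equation}\label{rbounds}
 d\le L^2\qquad\text{and}\qquad
 r_d\,\varphi(d)\le2k\Lambda(d)/L\le k.
\end{equation}
It follows that $\deg h\le L^4$. Also $r_{d'}\ge r_d$ whenever
$d'\mid d$, so $h(x)$ divides $h(x^t)$ for all $t\ge1$. If $k\le L$, then
$h=(x-1)^k$, because $\Lambda(d)/\varphi(d)\le\log2$.

Let $R=\lceil L^9\rceil$. We apply the pigeonhole argument of Bloch and
P\'olya~\cite{BP}. By Lemma~\ref{remainder} in the Appendix, the $2^R$
polynomials of degree less than $R$ with coefficients in $\{0,1\}$ have
only $\exp(O(L^8\log L))$ different remainders modulo $h$. So two of them
have the same remainder. Dividing their difference by a power of $x$, we
obtain a multiple $w$ of $h$ with coefficients in $\{-1,0,1\}$, with
$\deg w<R$ and $w(0)\ne0$. Define
\[
 g=\gcd\,\{\,w(x^t): 1\le t\le R\,\}.
\]
Then $h\mid g$ and $\deg g<R$. If $\alpha$ is a zero of $g$, then
$\alpha,\alpha^2,\ldots,\alpha^R$ are zeros of $w$, so two of them are
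equal. Thus $\alpha$ is a root of unity of order less than $R$. Therefore
$g$ is a product of polynomials $\Phi_d$ with $d<R$, and it is admissible
with $D=R^2$ and $H=R$.

\subsection{Meeting the divisibility conditions}

\begin{lemma}\label{congruence}
There is a polynomial $T_0\in\Z[x]$ with $bT_0\equiv U\pmod h$.
\end{lemma}

\begin{proof}
We claim that
\begin{itemize}
\item[(i)] every $d$ with $r_d>0$ divides $N$;
\item[(ii)] $\sum_{a\ge0}r_{p^a}\varphi(p^a)\le\kappa_p$ for each prime
$p\mid b$.
\end{itemize}
Both are clear if $k\le\min\{\kappa,L\}$, so suppose that
$(1+\eta)k<\kappa$. If $d$ is a power of a prime $p$ and $d\nmid N$, then
$\varphi(d)\ge(p-1)p^{v_p(N)}$. This gives
$\varphi(d)L/\log p\ge\kappa_p$, whether or not $p$ divides $b$. Hence
$r_d=0$, which proves~(i). By~\eqref{rbounds}, the sum in (ii) is at most
$k(1+4\log L/L)\le(1+\eta)k$, which proves~(ii).

Fix a prime $p\mid b$. Write $q=\kappa_p+1$, which is a power of $p$, and
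let $M$ be the largest divisor of $N$ coprime to $p$. Modulo $p$ we have
$\Phi_{p^a}\equiv(x-1)^{\varphi(p^a)}$. By (i), (ii) and $r_d\le k<q$, the
polynomial $(x-1)h$ therefore divides
\[
 \prod_{d\mid M}\Phi_d^{\,q}=(x^M-1)^q\equiv x^{qM}-1
\]
in $\mathbb F_p[x]$. So $x^{qM}\equiv1+pA\pmod{(x-1)h}$ for some
$A\in\Z[x]$. Now $N=qMp^{v_p(b)-1}$, and raising to the power
$p^{v_p(b)-1}$ gives
\[
 x^N-1\equiv p^{v_p(b)}A'\pmod{(x-1)h}
\]
with $A'\in\Z[x]$. Setting $x=1$ shows that $x-1$ divides $A'$. After
dividing by $x-1$, we see that the remainder of $U$ modulo $h$ is
divisible by $p^{v_p(b)}$. This holds for every $p\mid b$, so the
remainder is divisible by~$b$.
\end{proof}

\subsection{Solving the equations}

It remains to deal with the factors of $g/h$, about which we know very
little. We treat them one at a time, in the manner of Babai's
nearest-plane rounding~\cite{Babai}. The order in which they are taken is
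important.

Start with $f=h$. Suppose that we have reached
$f=\prod_d\Phi_d^{\,s_d}\ne g$. Among those $d$ for which $f\Phi_d\mid g$,
choose one with $(s_d+1)\varphi(d)$ least, and put $m=s_d+1$. The next
value of $f$ is $f\Phi_d$. We arrive at $g$ in fewer than $R$ steps. The
value of $m\varphi(d)$ never decreases from one step to the next, so at
every step
\begin{equation}\label{greedy}
 m>r_d\qquad\text{and}\qquad
 s_{d'}\le r_{d'}+m\varphi(d)/\varphi(d')\quad\text{for all }d'.
\end{equation}

Consider one step, and let $\zeta$ range over the primitive $d$-th roots
of unity. For a polynomial $P$, let $[P]_\zeta$ be the coefficient of
$(x-\zeta)^{m-1}$ in its Taylor expansion at $\zeta$. A multiple $P$ of
$f$ is divisible by $f\Phi_d$ if and only if $[P]_\zeta=0$ for
all~$\zeta$. Define
\[
 \Gamma=\Bigl(\,\prod_\zeta\,\abs{[f]_\zeta}\Bigr)^{1/\varphi(d)}.
\]

\begin{lemma}\label{normbound}
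If $C$ is large enough, then $\Gamma\le(N/R^{10})^m$ at every step.
\end{lemma}

\begin{proof}
We have $[f]_\zeta=\Phi_d'(\zeta)^{m-1}\prod_{d'\ne d}
\Phi_{d'}(\zeta)^{s_{d'}}$. Since $\Phi_d'(\zeta)$ divides $d$ in
$\Z[\zeta]$,
\begin{equation}\label{disc}
 \prod_\zeta\,\abs{\Phi_d'(\zeta)}\le d^{\varphi(d)}.
\end{equation}
For $d'\ne d$, put $\rho(d')=\sum_\zeta\log\abs{\Phi_{d'}(\zeta)}$. The
formula for the resultant of two cyclotomic polynomials~\cite{Apostol}
states that
\[
 \rho(d')=\begin{cases}
  \varphi(d')\Lambda(d/d')&\text{if }d'\mid d,\\
  \varphi(d)\Lambda(d'/d)&\text{if }d\mid d',\\
  0&\text{otherwise.}\end{cases}
\]
Using $\varphi(dt)\ge\varphi(d)\varphi(t)$ and Mertens' estimate, we
obtain
\begin{equation}\label{rhosum}
 \sum_{d'<R,\ d'\ne d}\frac{\rho(d')}{\varphi(d')}
 \le\log d+\sum_{t<R}\frac{\Lambda(t)}{\varphi(t)}=O(\log L).
\end{equation}
By \eqref{greedy}, \eqref{disc} and \eqref{rhosum},
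\[
 \log\Gamma\le\sigma+O(m\log L),\qquad\text{where}\quad
 \sigma=\frac1{\varphi(d)}\sum_{d'\ne d}r_{d'}\,\rho(d').
\]
We bound $\sigma$ in three cases.

If $d=1$, then $m>k$. By \eqref{rbounds} and \eqref{rhosum},
$\sigma=O(k\log L)=O(m\log L)$.

If $d>1$ is a power of a prime $p$, then the term $d'=1$ contributes
$k\log p/\varphi(d)$. In the other non-zero terms $d'$ is a power of $p$,
so $r_{d'}\varphi(d')\le2k\log p/L$. Using \eqref{rhosum} and then
$m\ge r_d+1$, we find that
\[
 \sigma\le\frac{k\log p}{\varphi(d)}
   \Bigl(1+O\Bigl(\frac{\log L}L\Bigr)\Bigr)
 \le\frac{mL}{1+\eta}+O(m\log L).
\]

If $d$ has more than one prime factor, then a non-zero term requires
$d'=p^a$ and $d=p^aq^{a'}$, where $p,q$ are distinct primes and
$a,a'\ge1$. There are at most two such terms. By~\eqref{rbounds}, each
contributes at most
\[
 \frac{2k\log p\,\log q}{L\,(p-1)(q-1)}\le\frac{2k}L .
\]
Hence $\sigma\le8L/\log L\le L/(1+\eta)$.

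In every case
$\log\Gamma\le m\bigl(L-\frac12C\log L+O(\log L)\bigr)$. Since
$\log R=O(\log L)$, the lemma follows.
\end{proof}

\begin{lemma}\label{rounding}
Let $z\in\Reals[x]$ be divisible by $h$. Then there are $v\in h\,\Z[x]$
and $y\in\Reals[x]$ such that $\deg y<N$, $\norm y_\infty\le1/L$ and
$z\equiv v+y\pmod g$.
\end{lemma}

\begin{proof}
It is enough to prove the following for a single step: if
$z\in f\,\Reals[x]$, then there are $v\in f\,\Z[x]$ and $y\in\Reals[x]$
such that $\deg y<N$, $\norm y_\infty\le5R^{-3}$ and $f\Phi_d\mid z-v-y$.
Indeed, we can then take the next step with $z-v-y$ in place of $z$, and
add the results of all the steps.

We use Minkowski's theorem in the following
form~\cite[Theorem~I.5.3]{Neukirch}. Suppose that positive numbers
$u_\zeta=u_{\bar\zeta}$ have product greater than $\abs\Delta^{1/2}$, where
$\Delta$ is the discriminant of the $d$-th cyclotomic field. Then some
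$A\in\Z[x]$ has $0<\abs{A(\zeta)}<u_\zeta$ for all~$\zeta$. Here
$\abs\Delta$ is the left side of~\eqref{disc}, so we may take
$u_\zeta=2d\,\Gamma/\abs{[f]_\zeta}$.

As $A$ is invertible modulo $\Phi_d$ in $\Reals[x]$, we can write
$z/f\equiv AP\pmod{\Phi_d}$, where $P$ is real and $\deg P<\varphi(d)$.
Round the coefficients of $P$ to the nearest integers to obtain $P_0$, and
put $v=fAP_0$. Then
\[
 \abs{[z-v]_\zeta}
 =\abs{[f]_\zeta}\,\abs{A(\zeta)}\,\abs{P(\zeta)-P_0(\zeta)}
 \le d^2\,\Gamma .
\]
Let $Y_\zeta$ be the polynomial given by Lemma~\ref{interpolate} in the
Appendix, and put $y_0=\sum_\zeta[z-v]_\zeta\,Y_\zeta$. Each $Y_\zeta$ is
divisible by $f\Phi_d/(x-\zeta)$ and has $[Y_\zeta]_\zeta=1$, so
$f\Phi_d\mid z-v-y_0$. The same is true with $y_0$ replaced by its
coefficientwise real part~$y$. Finally, by Lemma~\ref{normbound} and
$d<R$,
\[
 \norm y_\infty\le d^3\,\Gamma\,R^3(5R/N)^m\le R^6(5R^{-9})^m\le5R^{-3}.
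 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weights}]
By Lemma~\ref{congruence}, $z=U/b-T_0$ is divisible by $h$. Take $v$ and
$y=\sum_jy_jx^j$ from Lemma~\ref{rounding}, and set
\[
 T=T_0+v,\qquad \lambda_{0j}=\frac1b+(b-1)y_j,\qquad
 \lambda_{cj}=\frac1b-y_j\quad(1\le c<b).
\]
Then $bT\equiv U\pmod h$, and $U/b-y\equiv T\pmod g$, which
is~\eqref{saddle}.
\end{proof}

\section{Estimating the integral near the origin}\label{s:inside}

From now on, $g$ is any admissible polynomial, and the weights are any
that satisfy~\eqref{saddle}. Put $K=D^2L^2$, and define
\[
 \R=\bigl\{\,\Theta\in\Reals^{(b-1)n}: Q(\Theta)\le K\,\bigr\},\qquad
 \text{where}\quad Q(\Theta)=\sum_{c=1}^{b-1}\sum_{j=0}^{N-1}\theta_c(j)^2 .
\]
Let $\Sigma$ be the covariance matrix of the random vector
$\bigl(\sum_{j\in S_c}\avec_j\bigr)_{1\le c<b}$, and let
\[
 I_0=(2\pi)^{-(b-1)n/2}(\det\Sigma)^{-1/2}.
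\]

\begin{thm}\label{inside}
We have $\R\subseteq\Cube$, $I_0\ge e^{-O(D^2L)}$ and
\[
 \int_\R G(\Theta)\,d\Theta=I_0\bigl(1+O(D^4L^4N^{-1/2})\bigr).
\]
\end{thm}

\begin{proof}
Let $X_j$ be the random variable that takes the value $\theta_c(j)$ when
$j\in S_c$. Its variance is
$\sum_{c<c'}\lambda_{cj}\lambda_{c'j}(\theta_c(j)-\theta_{c'}(j))^2$, and
$\Theta^{\mathsf T}\Sigma\,\Theta=\sum_j\operatorname{Var}X_j$. Keeping
the terms with $c=0$ for a lower bound, and using $\expect X_j^2$ for an
upper bound, we get
\begin{equation}\label{compare}
 \frac{Q(\Theta)}{4b^2}\le\Theta^{\mathsf T}\Sigma\,\Theta\le Q(\Theta).
\end{equation}
In particular, $\Sigma$ is positive definite. By Lemma~\ref{remainder},
its diagonal entries are at most $N(2N)^{2n}$. Hadamard's inequality gives
$\det\Sigma\le e^{O(n^2L)}$, and the bound on $I_0$ follows.

Each $j$ in $\{0,\ldots,N-1\}$ has at least $\lfloor N/2\rfloor$ elements
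of that set on one side of it. So Lemma~\ref{extrapolate} in the Appendix,
with $\ell=\lfloor N/2\rfloor$, shows that for $\Theta\in\R$
\[
 \abs{\theta_c(j)}\le\delta\quad(0\le j<N),\qquad\text{where}\quad
 \delta=O\bigl((n^2LK/N)^{1/2}\bigr).
\]
By \eqref{admissible}, $\delta K=O(D^4L^4N^{-1/2})=o(1)$. This implies
that $\R\subseteq\Cube$. Equations~\eqref{saddle} let us write
$G=\prod_j\expect e^{2\pi i(X_j-\expect X_j)}$. Taylor's theorem
and~\eqref{compare} then give, for $\Theta\in\R$,
\[
 G(\Theta)=\exp\Bigl(-2\pi^2\sum_j\bigl(1+O(\delta)\bigr)
   \operatorname{Var}X_j\Bigr)
 =\bigl(1+O(\delta K)\bigr)\,e^{-2\pi^2\Theta^{\mathsf T}\Sigma\Theta}.
\]
The integral of $e^{-2\pi^2\Theta^{\mathsf T}\Sigma\Theta}$ over
$\Reals^{(b-1)n}$ is $I_0$. By~\eqref{compare}, the part outside $\R$ is
at most
\[
 e^{-\pi^2K/(4b^2)}\int e^{-\pi^2\Theta^{\mathsf T}\Sigma\Theta}\,d\Theta
 =e^{-\pi^2K/(4b^2)}\,2^{(b-1)n/2}I_0=O(N^{-1})\,I_0 .\qedhere
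\]
\end{proof}

\subsection{Computing the determinant for equal weights}

Suppose that $g=(x-1)^k$ and that all the weights are $1/b$. Changing from
the basis $\{x^t\}$ to the basis $\{(x-1)^t\}$ is unimodular, and it turns
$\avec_j$ into $\bigl(\binom jt\bigr)_{0\le t<k}$. The covariance matrix
becomes $\Sigma_1\otimes\Sigma_2$. Here $\Sigma_1$ has order $b-1$, with
diagonal entries $1/b-1/b^2$ and other entries $-1/b^2$, so
$\det\Sigma_1=b^{-b}$. The matrix $\Sigma_2$ is the Gram matrix of the
functions $j\mapsto\binom jt$ on $\{0,\ldots,N-1\}$.

The discrete Chebyshev polynomial of degree $t$ has leading coefficient
$\binom{2t}t$ and squared norm $N(N^2-1^2)\cdots(N^2-t^2)/(2t+1)$ on this
set~\cite[Section~2.8]{Szego}. Rescaling it to have leading coefficient
$1/t!$ gives
$\det\Sigma_2=\prod_{t<k}\binom{N+t}{2t+1}\big/\binom{2t}t$. Therefore
\begin{equation}\label{I0value}
 I_0=b^{bk/2}\prod_{t=0}^{k-1}
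 \Biggl(\frac{\binom{2t}{t}}{2\pi\binom{N+t}{2t+1}}\Biggr)^{\!(b-1)/2}.
\end{equation}

\section{Bounding the integral elsewhere}\label{s:outside}

We keep the assumptions of Section~\ref{s:inside}, and show that the rest
of the cube can be neglected.

\begin{thm}\label{outside}
$\displaystyle\int_{\Cube\setminus\R}\abs{G(\Theta)}\,d\Theta
=O(N^{-1})\,I_0$.
\end{thm}

The main step is to show that a solution of the recurrence which is close
to the integers on average is close to an integer solution everywhere.
This is where admissibility is needed. Short integer relations play a
similar role in~\cite{KLP}.

\begin{lemma}\label{lift}
Let $\theta\in\Reals^n$ satisfy $\sum_{j=0}^{N-1}\dist{\theta(j)}^2\le K$.
Then there is $\nu\in\Z^n$ such that
$\abs{\theta(j)-\nu(j)}=\dist{\theta(j)}$ for $0\le j<N$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil33D^2LK\rceil$. At most $KH^2$ indices $0\le j<N$ have
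$\dist{\theta(j)}\ge1/H$. By~\eqref{admissible},
\[
 (KH^2+1)(\ell+3D+1)=O(H^2D^6L^5)=o(N).
\]
So $\{0,\ldots,N-1\}$ contains an interval $J_0$ of $\ell+3D$ integers on
which $\dist{\theta(j)}<1/H$. For $j\in J_0$, let $\nu_0(j)$ be an integer
nearest to $\theta(j)$.

Let $w\in\W$. Since $g\mid w$, we have $w(E)\theta=0$. If $j$ and $j+D$
lie in $J_0$, then $w(E)\nu_0(j)=w(E)(\nu_0-\theta)(j)$ is an integer of
absolute value less than $1$, and so it is zero.

Write $g=\sum_{w\in\W}A_w\,w$ with $A_w\in\Q[x]$. Fix $w_1\in\W$. We may
reduce every $A_w$ with $w\ne w_1$ modulo $w_1$, and adjust $A_{w_1}$ to
compensate. All the $A_w$ then have degree at most $2D$. It follows that
$g(E)\nu_0(j)=0$ for all $j$ in the set $J$ of the first $\ell$ elements
of $J_0$. As $g$ is monic and $g(0)=\pm1$, there is an integer solution
$\nu$ of $g(E)\nu=0$ that agrees with $\nu_0$ on~$J$.

Put $\xi=\theta-\nu$, so that $g(E)\xi=0$, and
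$\abs{\xi(j)}=\dist{\theta(j)}$ for $j\in J$. Suppose that this equality
holds on an interval $J'$ with $J\subseteq J'\subseteq\{0,\ldots,N-1\}$,
and let $j$ be adjacent to $J'$. By Lemma~\ref{extrapolate},
\[
 \xi(j)^2\le\frac{8n^2L}{\ell}\sum_{j'\in J'}\dist{\theta(j')}^2
 \le\frac{8D^2LK}{\ell}<\frac14 .
\]
Since $\xi(j)-\theta(j)$ is an integer, the equality holds at $j$ too. By
induction it holds for all $0\le j<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{outside}]
Using $1-\cos2\pi t\ge8\dist t^2$ and keeping only the terms with $c=0$,
we have
\begin{align*}
 \Bigl|\sum_c\lambda_{cj}e^{2\pi i\theta_c(j)}\Bigr|^2
 &=1-2\sum_{c<c'}\lambda_{cj}\lambda_{c'j}
   \bigl(1-\cos2\pi(\theta_c(j)-\theta_{c'}(j))\bigr)\\
 &\le1-\frac4{b^2}\sum_{c\ge1}\dist{\theta_c(j)}^2 .
\end{align*}
Hence $\abs{G(\Theta)}\le\exp\bigl(-2b^{-2}\sum_{c,j}
\dist{\theta_c(j)}^2\bigr)$.

Let $\Theta\in\Cube$, and suppose that
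$\sum_{c,j}\dist{\theta_c(j)}^2\le K$. Applying Lemma~\ref{lift} to each
$\theta_c$ shows that $\Theta$ differs from a point of $\R$ by an integer
vector. Both points lie in $\Cube$, so they are equal. Consequently
$\abs G\le e^{-2K/b^2}$ on $\Cube\setminus\R$. The cube has volume $1$,
$K=D^2L^2$ and $I_0\ge e^{-O(D^2L)}$, so the theorem follows.
\end{proof}

\section*{Appendix: Constructing polynomials with prescribed zeros}

Here we prove three estimates for polynomials whose zeros lie on the unit
circle. They do not depend on the assumptions made in the body of the
paper.

\begin{lemma}\label{remainder}
Let $f$ be monic of degree $n$, with all its zeros on the unit circle. If
$0\le j<M$, then the remainder of $x^j$ modulo $f$ has $1$-norm at most
$(2M)^n$.
\end{lemma}

\begin{proof}
Let the zeros be $\alpha_1,\ldots,\alpha_n$. By Newton's interpolation
formula, the remainder is $\sum_{t<n}\gamma_t\prod_{s\le t}(x-\alpha_s)$,
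where $\gamma_t$ is the sum of the $\binom jt$ monomials of degree $j-t$
in $\alpha_1,\ldots,\alpha_{t+1}$. Its $1$-norm is at most
$\sum_{t<n}\binom jt2^t\le(2M)^n$.
\end{proof}

The other two estimates use a polynomial that vanishes at $1$, equals $1$
at the origin, and hardly exceeds $1$ in absolute value on the unit
circle. This device comes from Hal\'asz's work on power
sums~\cite{Halasz}, and a crude version is enough for us. For an integer
$t\ge2$, let $\beta=t^{-1/t}$ and
\[
 \chi_t(x)=(1-x)\,\frac{1-\beta^tx^t}{1-\beta x}.
\]
This is a polynomial of degree $t$, with $\chi_t(0)=1$ and $\chi_t(1)=0$.
For $\abs x=1$ we have
$\beta^{1/2}\abs{1-x}\le\abs{1-\beta x}\le\abs{1-x}+1-\beta$. Also
$\beta^t=1/t$ and $1-\beta\le(\log t)/t$. So, for $\abs x=1$ and $x\ne1$,
\begin{equation}\label{chi}
 \Bigl(1-\frac1t\Bigr)\Bigl(1-\frac{\log t}{t\,\abs{1-x}}\Bigr)
 \le\abs{\chi_t(x)}\le\exp\Bigl(\frac{\log t+2}{2t}\Bigr).
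\end{equation}

\begin{lemma}\label{extrapolate}
Let $g$ have degree $n\ge1$ and all its zeros on the unit circle, and let
$\theta:\Z\to\Reals$ satisfy $g(E)\theta=0$. Let $\ell\ge8$ be an integer
with $\ell\ge4n^2\log\ell$. Then, for every $j$ and for either choice of
sign,
\[
 \theta(j)^2\le\frac{8n^2\log\ell}{\ell}\sum_{s=1}^\ell\theta(j\pm s)^2 .
\]
\end{lemma}

\begin{proof}
Put $t=\lfloor\ell/n\rfloor\ge\ell/(2n)$ and
$W(x)=\prod_\alpha\chi_t(x/\alpha)$, where $\alpha$ runs over the zeros of
$g$ with multiplicity. Then $g\mid W$ and $W=1+\sum_{s=1}^\ell W_sx^s$. By
Parseval's identity and~\eqref{chi},
\[
 \sum_{s=1}^\ell\abs{W_s}^2\le\exp\Bigl(\frac{n(\log t+2)}t\Bigr)-1
 \le\exp\Bigl(\frac{4n^2\log\ell}\ell\Bigr)-1\le\frac{8n^2\log\ell}\ell .
\]
Since $W(E)\theta=0$, we have $\theta(j)=-\sum_{s=1}^\ell W_s\,\theta(j+s)$,
and the Cauchy--Schwarz inequality gives the result with the plus sign.
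For the minus sign, apply this to $\theta(-j)$ and the reciprocal
polynomial of~$g$.
\end{proof}

\begin{lemma}\label{interpolate}
Let $R$ be a sufficiently large integer, and let $N\ge R^6$ and
$1\le m\le R$. Let $g$ have degree less than $R$, and suppose that its
zeros are roots of unity of order less than $R$. For each zero $\zeta$ of
$g$ there is $Y_\zeta\in\mathbb C[x]$, of degree less than $N$, such that
\begin{itemize}
\item[(i)] $Y_\zeta\equiv(x-\zeta)^{m-1}\pmod{(x-\zeta)^m}$;
\item[(ii)] at every other zero of $g$, $Y_\zeta$ vanishes to at least the
same order as $g$;
\item[(iii)] $\norm{Y_\zeta}_\infty\le R^3(5R/N)^m$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t=R^4$ and $W(x)=\prod_{\alpha\ne\zeta}\chi_t(x/\alpha)$, where
$\alpha$ runs over the other zeros of $g$ with multiplicity. Each
$\zeta/\alpha$ is a root of unity other than $1$, of order less than
$R^2$, so $\abs{1-\zeta/\alpha}\ge4/R^2$. By~\eqref{chi},
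$\abs{W(\zeta)}\ge\frac12$, and $\abs W\le2$ on the unit circle. Since
$\deg W<R^5$, Parseval's identity and the Cauchy--Schwarz inequality give
$\norm W_1\le2R^{5/2}\le R^3$.

Let $M=\lfloor N/(2R)\rfloor\ge2N/(5R)$, and define
\[
 V(x)=(1-x^M)^{m-1}\sum_{s=0}^{M-1}x^s
 =(1-x)^{m-1}\Bigl(\,\sum_{s=0}^{M-1}x^s\Bigr)^{m}.
\]
The first expression shows that $\norm V_\infty\le2^{m-1}$. The product
$W(x)V(x/\zeta)$ has degree less than $R^5+N/2<N$, satisfies~(ii), and has
coefficients of absolute value at most $R^32^{m-1}$. By the second
expression, its Taylor expansion at $\zeta$ begins with
$\gamma(x-\zeta)^{m-1}$, where $\abs\gamma=\abs{W(\zeta)}M^m\ge\frac12M^m$.
Dividing the product by $\gamma$ gives $Y_\zeta$.
\end{proof}

\end{document}
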